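\documentclass[10pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bw}{\bm{w}}
\newcommand{\be}{\bm{e}}
\newcommand{\bt}{\bm{\tau}}
\newcommand{\zmax}{\bz_\vee}
\renewcommand{\Pr}{\operatorname{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{A characterization of the multivariate extremal index based on block maxima of a stationary time series}
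\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A multivariate stationary time series gives rise to two extreme value distributions: the attractor of its stationary distribution and the limit of its block maxima. The ratio of their exponent functions is the multivariate extremal index. The problem of characterizing this index goes back to Smith and Weissman (1996). The two limits are known to constrain each other, but the known constraints are only necessary. We give a necessary and sufficient condition in every dimension. A pair of limits occurs if and only if the two spectral measures are ordered with respect to the nonnegative homogeneous functions that are subadditive for the componentwise maximum. Necessity is obtained from a triangular array of block maxima and needs no mixing assumption. Conversely, every ordered pair is attained by an absolutely regular series whose mixing coefficients decay as fast as one wishes. We also determine the pairs that come from finitely dependent series. In dimension two, the order reduces to two explicit conditions. When the dimension is part of the input, deciding it is NP-hard.
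\end{abstract}

\section{Introduction}

The extremes of a multivariate time series can be studied in two ways. One may look at the large values of a single observation, as in threshold methods. Or one may cut the series into long blocks and look at the vectors of componentwise maxima. For independent observations, both approaches lead to the same extreme value distribution. Under serial dependence they do not. Large values come in clusters, and the components of a block maximum may be attained at different times within a cluster.

In one dimension, the discrepancy is described by a number $\theta \in [0,1]$, the extremal index \citep{Lea83}, and every value is possible. The limit theory for vectors was developed by \citet{Hsi89} and \citet{Hus90}. Here the extremal index becomes a function $\theta(\bt) = \Lambda(\bt)/\Lambda^*(\bt)$ of a direction $\bt$ \citep{Nan94}. The numerator is the exponent function of the limit of the block maxima, and the denominator is that of the attractor of the stationary distribution. See \citet[Chapter~10]{BGST04} for an overview and \citet{Rob08} for estimation.

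Which functions $\theta$, and which pairs $(\Lambda, \Lambda^*)$, can occur? \citet{SmiWei96} raised this question. Under additional conditions on the series, they showed that the index can be approximated by that of a multivariate maxima of moving maxima (M4) process, and they conjectured that the two dependence functions can be chosen freely. Relations between the index and the two dependence structures were studied by \citet{MarFer05}. \citet{EhlSch08} disproved the conjecture. They found further necessary properties and sharp pointwise bounds on $\theta$ in terms of the marginal indices and of extremal coefficients. The theory of tail processes expresses both limits through the law of a typical cluster, under an anticlustering condition \citep{BasSeg09,DomHasSou18}. It does not say whether a cluster law exists for two given limits. To our knowledge, no necessary and sufficient condition on the pair is available, even in dimension two.

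This paper gives such a condition. Let $H$ and $H^*$ be the spectral measures of $\Lambda$ and $\Lambda^*$. We show that the pair occurs if and only if $\int f \diff H \le \int f \diff H^*$ for all continuous homogeneous $f \ge 0$ such that
\[
  f(\bx \vee \by) \le f(\bx) + f(\by).
\]
Every such pair is attained with an arbitrarily fast rate of absolute regularity. One more condition singles out the finitely dependent series. It follows that the extremal index functions are exactly the uniform limits of M4 index functions. In dimension two we solve the system of inequalities in closed form. In general dimension it contains the fractional colouring problem for graphs.

Our setting is close to that of \citet{BucSeg14}. In order to estimate the limit copula of the block maxima, they treat these maxima as a triangular array in which both the block length and the number of blocks grow. They also stress that this copula differs from the attractor of the stationary copula. We use a similar array to compare the two. When the block maxima and the single observations are divided by the same sample size, their mean measures converge to the two exponent measures, and the comparison can be made block by block. For the converse, it turns out that their two examples, moving maxima and random repetition, generate all possible pairs once they are suitably generalized. Several ingredients are borrowed. The identification of clusters with blocks is due to \citet{Lea83}. The separation argument is modelled on \citet{Str65}. Repeating large values increasingly often is a familiar way to produce a vanishing extremal index; see \citet{DenOBr75} and \citet{Smi88} for constructions of this kind.

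Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:main} states the results. Examples follow in Section~\ref{sec:examples} and a discussion in Section~\ref{sec:conclusion}. The proofs are in Appendices~\ref{app:main} and~\ref{app:examples}.

\section{Preliminaries, notations, and assumptions}
\label{sec:prelim}

Write $\RR_+ = [0,\infty)$. Products, maxima and inequalities of vectors are taken componentwise, and $\be_1, \ldots, \be_d$ are the unit vectors. For $\by \in \RR_+^d$, put $\|\by\| = \max_j y_j$, and let $S = \{ \by \in \RR_+^d : \|\by\| = 1 \}$. A function $f$ on $\RR_+^d$ is \emph{homogeneous} if $f(c\by) = c f(\by)$ for all $c \ge 0$. A function on $S$ that serves as an integrand is identified with its homogeneous extension. Measures are nonnegative unless stated otherwise.

Let $\bm{X}_t = (X_{t,1}, \ldots, X_{t,d})$, $t \in \ZZ$, be a stationary series with continuous marginal distribution functions $F_1, \ldots, F_d$. The variables $Y_{t,j} = 1/\{1 - F_j(X_{t,j})\}$ are standard Pareto. The maximum over the $i$th block of length $m$ is
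\[
  \bm{M}_{m,i} = \max \{ \bm{Y}_t : (i-1)m < t \le im \},
\]
and $\bm{M}_m = \bm{M}_{m,1}$. The following condition expresses that the series has a multivariate extremal index.

\begin{condition}
\label{cond:index}
There exist functions $\Lambda, \Lambda^* : \RR_+^d \to \RR_+$, with $\Lambda$ homogeneous, such that for all $\bt \in \RR_+^d$, as $n \to \infty$,
\[
  n \Pr( \|\bt \bm{Y}_1\| > n ) \to \Lambda^*(\bt), \qquad
  \Pr( \|\bt \bm{M}_n\| \le n ) \to e^{-\Lambda(\bt)}.
\]
\end{condition}

The \emph{extremal index function} is $\theta(\bt) = \Lambda(\bt)/\Lambda^*(\bt)$, for $\bt \in S$. The marginal indices are $\theta_j = \Lambda(\be_j)$. Homogeneity of $\Lambda$ says that the index does not depend on the level, which is part of its definition in one dimension too. It is automatic for strongly mixing series \citep{Nan94}. We do not assume any form of mixing.

By Lemma~\ref{lem:array}, there are unique finite measures $H$ and $H^*$ on $S$, the \emph{spectral measures}, such that
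\begin{equation}
\label{eq:spectral}
  \Lambda(\bt) = \int \|\bt\by\| \diff H(\by), \qquad
  \Lambda^*(\bt) = \int \|\bt\by\| \diff H^*(\by).
\end{equation}
Since the margins are standardized,
\begin{equation}
\label{eq:normal}
  \int y_j \diff H^*(\by) = 1 \qquad (j = 1, \ldots, d).
\end{equation}
A pair $(H, H^*)$ of finite measures on $S$ satisfying \eqref{eq:normal} is called \emph{normalized}. It is \emph{attained} by a stationary series if Condition~\ref{cond:index} holds with the functions in \eqref{eq:spectral}.

The copula of $\bm{X}_1$ is then attracted to $C^*(\bm{u}) = \exp\{ -\Lambda^*(-\log \bm{u}) \}$. If all $\theta_j$ are positive, the copula of the block maxima converges to
\begin{equation}
\label{eq:Cinfty}
  C_\infty(\bm{u}) = \exp \{ -\Lambda( -\theta_1^{-1} \log u_1, \ldots, -\theta_d^{-1} \log u_d ) \}.
\end{equation}
This is the copula estimated in \citet{BucSeg14}.

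The mixing coefficient $\beta(n)$ is the total variation distance between the joint law of $(\bm{X}_t)_{t \le 0}$ and $(\bm{X}_t)_{t \ge n}$ and the product of their laws. The series is \emph{finitely dependent} if $\beta(n) = 0$ for some $n$.

Let $\Fc$ be the class of continuous homogeneous functions $f : \RR_+^d \to \RR_+$ such that
\begin{equation}
\label{eq:subadd}
  f(\bx \vee \by) \le f(\bx) + f(\by) \qquad (\bx, \by \in \RR_+^d).
\end{equation}
These functions need not be monotone. We write $H \preceq H^*$ if
\begin{equation}
\label{eq:order}
  \int f \diff H \le \int f \diff H^*
\end{equation}
for all $f \in \Fc$. The choice $f(\by) = \|\bt\by\|$ gives the classical bound $\theta \le 1$.

Finally, we need a notation for clusters. For a tuple $\bz = (\bz_1, \ldots, \bz_p)$ of vectors in $\RR_+^d$, put $\zmax = \bz_1 \vee \cdots \vee \bz_p$. Let $\Kc_p$ be the compact set of tuples with $\|\zmax\| = 1$. A finite measure $Q$ on $\Kc_p$ induces two measures on $S$ through
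\begin{equation}
\label{eq:HQ}
  \int g \diff H_Q = \int g(\zmax) \diff Q(\bz), \qquad
  \int g \diff H_Q^* = \int \sum_{s=1}^p g(\bz_s) \diff Q(\bz).
\end{equation}
The first records the maximum of a cluster and the second records all of its members.

Let $N$ be a Poisson process of points $(t, r, \bz)$ in $\ZZ \times (0,\infty) \times \Kc_p$, whose intensity is the product of the counting measure, $r^{-2} \diff r$ and $Q$. The associated \emph{moving maxima process} is
\begin{equation}
\label{eq:MM}
  \bm{X}_u = \sup \{ r \bz_s : (t, r, \bz) \in N, \ 1 \le s \le p, \ t + s = u \} \qquad (u \in \ZZ).
\end{equation}
It is max-stable, and $\beta(p) = 0$. If $Q$ has finite support, then \eqref{eq:MM} can be written as $X_{u,j} = \max_{l,s} a_{l,s,j} Z_{l,u-s}$, with finitely many coefficients $a_{l,s,j} \ge 0$ and independent unit Fr\'echet variables $Z_{l,t}$. If moreover its margins are unit Fr\'echet, we call it a \emph{finite M4 process}.

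\section{Main results}
\label{sec:main}

Theorem~\ref{thm:main} in Section~\ref{subsec:general} is the characterization. Section~\ref{subsec:coord} isolates a simple subfamily of the inequalities \eqref{eq:order}, which decides the question up to a factor $d$. Section~\ref{subsec:biv} gives the exact criterion for $d = 2$ in closed form.

\subsection{The attainable pairs}
\label{subsec:general}

\begin{theorem}[Characterization]
\label{thm:main}
For a normalized pair $(H, H^*)$, the following statements are equivalent.
\begin{enumerate}[(i)]
\item The pair is attained by some stationary series.
\item $H \preceq H^*$.
\item There is a finite measure $Q$ on $\Kc_d$ such that $H_Q = H$ and $H_Q^* \le H^*$.
\item For every sequence $\eps_n > 0$, the pair is attained by a stationary series such that $\bm{X}_1$ is max-stable and $\beta(n) \le \eps_n$ for all $n \ge d$.
\end{enumerate}
\end{theorem}

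Statement (iii) describes how $H^*$ arises from $H$. Each cluster maximum is split into at most $d$ observations, and an arbitrary measure is added for the observations that do not affect any maximum. It also shows that \eqref{eq:order} extends to all homogeneous Borel functions $f \ge 0$ satisfying \eqref{eq:subadd}. By (i) and (iv), no mixing rate short of finite dependence restricts the possible limits.

\begin{corollary}[Extremal index functions]
\label{cor:index}
For a function $\theta$ on $S$, the following statements are equivalent.
\begin{enumerate}[(i)]
\item $\theta$ is the extremal index function of a stationary series.
\item $\theta = \Lambda/\Lambda^*$ for a normalized pair with $H \preceq H^*$.
\item $\theta$ is a uniform limit of extremal index functions of finite M4 processes.
\end{enumerate}
\end{corollary}

The implication from (i) to (iii) is the approximation theorem of \citet{SmiWei96}, here without any assumption beyond the existence of the index. The reverse implication shows that nothing is added by taking limits.

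Finite dependence imposes exactly one further restriction: a group of components that is tail dependent in a single observation must remain so for the block maxima.

\begin{theorem}[Finite dependence]
\label{thm:finite}
For a normalized pair $(H, H^*)$, the following statements are equivalent.
\begin{enumerate}[(i)]
\item The pair is attained by a finitely dependent series.
\item The pair is attained by a moving maxima process \eqref{eq:MM}, for some $p$.
\item $H \preceq H^*$ and, for every nonempty $A \subset \{1, \ldots, d\}$,
\begin{equation}
\label{eq:faces}
  \int \min_{j \in A} y_j \diff H^*(\by) > 0
  \quad \Longrightarrow \quad
  \int \min_{j \in A} y_j \diff H(\by) > 0.
\end{equation}
\end{enumerate}
\end{theorem}

The proofs for this subsection are in Appendix~\ref{app:general}.

\subsection{One component at a time}
\label{subsec:coord}

Let $\Fc_j$ be the class of continuous homogeneous functions $f \ge 0$ that are nonincreasing in $y_i$ for every $i \ne j$. If $x_j \ge y_j$, such a function satisfies $f(\bx \vee \by) \le f(\bx)$. Hence $\Fc_j \subset \Fc$. Consider the requirement
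\begin{equation}
\label{eq:coord}
  \int f \diff H \le \int f \diff H^* \qquad (f \in \Fc_1 \cup \cdots \cup \Fc_d).
\end{equation}
It reflects a simple fact. At the time when component $j$ reaches its block maximum, the other components are at most equal to their own block maxima.

\begin{proposition}
\label{prop:coord}
Let $(H, H^*)$ be a normalized pair.
\begin{enumerate}[(a)]
\item If $(H, H^*)$ is attained, then \eqref{eq:coord} holds. If \eqref{eq:coord} holds, then $(H/d, H^*)$ is attained.
\item If \eqref{eq:coord} holds, then $\Lambda^* - \Lambda$ is nondecreasing in each argument. For $d = 2$, the converse is true as well.
\end{enumerate}
\end{proposition}

By (b), every attained pair satisfies $\Lambda^*(\bt) - \Lambda(\bt) \ge \max_j (1 - \theta_j) \tau_j$. Since $\Lambda(\bt) \le \sum_j \theta_j \tau_j$, we obtain
\[
  \theta(\bt) \le \frac{\sum_j \theta_j \tau_j}{\sum_j \theta_j \tau_j + \max_j (1 - \theta_j) \tau_j}.
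\]
Bounds of this type are due to \citet{EhlSch08}.

Dividing $H$ by $d$ changes the marginal indices but not the copula \eqref{eq:Cinfty}. So Proposition~\ref{prop:coord} settles which pairs of copulas occur.

\begin{corollary}[Pairs of copulas]
\label{cor:copulas}
Let $C(\bm{u}) = \exp\{-\ell(-\log \bm{u})\}$ and $C^*(\bm{u}) = \exp\{-\Lambda^*(-\log \bm{u})\}$ be extreme value copulas. There is a stationary series satisfying Condition~\ref{cond:index}, with positive marginal indices, attractor $C^*$ and $C_\infty = C$, if and only if \eqref{eq:coord} holds with $\Lambda(\bt) = \ell(\bm{c}\bt)$ for some $\bm{c} \in (0,\infty)^d$. For $d = 2$, this means that
\[
  \bt \mapsto \Lambda^*(\tau_1, \tau_2) - \ell(c_1 \tau_1, c_2 \tau_2)
\]
is nondecreasing in both arguments for some $c_1, c_2 > 0$.
\end{corollary}

The proofs are in Appendix~\ref{app:coord}.

\subsection{The bivariate case}
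\label{subsec:biv}

Let $(H - H^*)_+$ and $(H^* - H)_+$ be the two parts of the Jordan decomposition of the signed measure $H - H^*$.

\begin{theorem}[Explicit criterion]
\label{thm:biv}
Let $d = 2$. A normalized pair $(H, H^*)$ is attained if and only if both of the following conditions hold:
\begin{enumerate}[(a)]
\item $\Lambda^* - \Lambda$ is nondecreasing in each argument;
\item for all $\tau_1, \tau_2 \ge 0$,
\[
  \int (\tau_1 y_1 + \tau_2 y_2) \diff (H - H^*)_+
  \le
  \int \max(\tau_1 y_1, \tau_2 y_2) \diff (H^* - H)_+.
\]
\end{enumerate}
\end{theorem}

Condition (b) has the following meaning. The mass that $H$ and $H^*$ have in common can be produced by single observations. Each remaining cluster maximum has to be assembled from two observations, and each of these supplies only one of the two components. The proof is in Appendix~\ref{app:biv}.

\section{Examples}
\label{sec:examples}

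The propositions in this section are proved in Appendix~\ref{app:examples}.

\subsection{Gumbel--Hougaard copulas}

For $\gamma \in [1, \infty)$, let $\ell_\gamma(\bt) = (\tau_1^\gamma + \tau_2^\gamma)^{1/\gamma}$, and let $C_\gamma$ be the associated copula.

\begin{proposition}
\label{prop:gumbel}
A bivariate stationary series satisfying Condition~\ref{cond:index}, with positive marginal indices, $C^* = C_{\gamma^*}$ and $C_\infty = C_\gamma$, exists if and only if $\gamma \ge \gamma^*$.
\end{proposition}

Within this family, passing to block maxima can therefore only strengthen the dependence. There is no such rule in general. Take any two stable tail dependence functions $\ell$ and $\ell'$ and any $\eps \in (0,1)$, and put
\[
  \Lambda = \eps \ell, \qquad \Lambda^* = \eps \ell + (1 - \eps) \ell'.
\]
Then $H \le H^*$, so the pair is attained. Thus the two copulas can be chosen freely up to an arbitrarily small error, at the price of small marginal indices. If $\ell(\bt) = \tau_1 + \tau_2$ and $\ell'(\bt) = \max(\tau_1, \tau_2)$, then \eqref{eq:faces} fails, and no finitely dependent series attains the pair.

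\subsection{The role of the second bivariate condition}

For $\vartheta \in (0,1]$, let
\begin{align*}
  \Lambda(\bt) &= \tfrac{\vartheta}{3} \{ \max(2\tau_1, \tau_2) + \max(\tau_1, 2\tau_2) \}, \\
  \Lambda^*(\bt) &= \tfrac{2}{3} (\tau_1 + \tau_2) + \tfrac{1}{3} \max(\tau_1, \tau_2).
\end{align*}
Both marginal indices equal $\vartheta$. With $x = \tau_1/\tau_2$, the first partial derivatives are almost everywhere
\[
  \tfrac{2\vartheta}{3} I(x > 1/2) + \tfrac{\vartheta}{3} I(x > 2)
  \qquad \text{and} \qquad
  \tfrac{2}{3} + \tfrac{1}{3} I(x > 1).
\]
By symmetry, condition (a) of Theorem~\ref{thm:biv} holds for every $\vartheta$. The two spectral measures are mutually singular, so condition (b) reads $\vartheta (\tau_1 + \tau_2) \le \Lambda^*(\bt)$. Hence the pair is attained if and only if $\vartheta \le 5/6$.

If neither component clusters by itself, the criterion is particularly simple.

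\begin{proposition}
\label{prop:unit}
Let $d = 2$. A normalized pair with $\theta_1 = \theta_2 = 1$ is attained if and only if $H^* \le H$ on $S \setminus \{\be_1, \be_2\}$.
\end{proposition}

\subsection{Graphs}
\label{subsec:graphs}

Let $G = (V, E)$ be a connected simple graph with at least three vertices. Take $d = |E|$ and index the components by the edges. For $\vartheta > 0$, put
\begin{equation}
\label{eq:graph}
  \Lambda(\bt) = \vartheta \max_{e \in E} \tau_e, \qquad
  \Lambda^*(\bt) = \frac{1}{2} \sum_{v \in V} \max_{e \ni v} \tau_e.
\end{equation}
Let $\chi \ge 2$ be the fractional chromatic number of $G$. That is, $1/\chi$ is the largest $\pi$ for which some random independent set contains each vertex with probability at least $\pi$.

\begin{proposition}
\label{prop:graph}
The pair \eqref{eq:graph} is attained if and only if
\[
  \vartheta \le \frac{\chi}{2(\chi - 1)}.
\]
Consequently, it is NP-hard to decide whether a finitely supported normalized pair with rational atoms and weights is attained, the dimension being part of the input.
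\end{proposition}

For the triangle, $d = 3$ and the threshold is $3/4$. On the other hand, each bivariate margin of \eqref{eq:graph} is then attained even for $\vartheta = 1$, by Proposition~\ref{prop:unit}. So attainability cannot be checked pair by pair. A different realization problem, that of tail dependence matrices, is also known to be computationally hard \citep{JanNebSto23}.

\section{Conclusion and discussion}
\label{sec:conclusion}

The limit of the block maxima and the attractor of the stationary distribution are linked by a single order relation between their spectral measures, and by nothing else. Stationarity alone forces this relation, and every pair that satisfies it can be produced with very weak serial dependence. Some questions remain.
\begin{itemize}
\item[--]
The closed-form criterion of Theorem~\ref{thm:biv} concerns the pair $(\Lambda, \Lambda^*)$. For the ratio $\theta$ alone, Corollary~\ref{cor:index} is an exact description, but it involves either an auxiliary pair or a limit. We have no closed-form test in terms of $\theta$ only.
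\item[--]
The attained pairs form a compact convex set. Estimates of $\Lambda$ from block maxima and of $\Lambda^*$ from threshold exceedances could be projected onto this set, or used to test whether two fitted models are compatible.
\item[--]
Proposition~\ref{prop:graph} lets the dimension grow. It does not exclude an explicit criterion for $d = 3$.
\item[--]
Our proofs use that a maximum in $\RR_+^d$ is attained by at most $d$ observations. Function-valued series would need another argument.
\end{itemize}

\appendix

\section{Proofs for Section~\ref{sec:main}}
\label{app:main}

\subsection{Proofs for Subsection~\ref{subsec:general}}
\label{app:general}

For a finite measure $H$ on $S$, define a measure $\mu_H$ on $\RR_+^d \setminus \{\bm{0}\}$ by
\[
  \int h \diff \mu_H = \int_S \int_0^\infty h(r\by) \, r^{-2} \diff r \diff H(\by).
\]
We write $\nu_n \to \mu_H$ if $\int h \diff \nu_n \to \int h \diff \mu_H$ for every bounded Borel function $h$ that vanishes near the origin and is continuous $\mu_H$-almost everywhere.

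We use the following standard fact \citep[Section~6.1]{Res07}. Let $\nu_n$ be finite measures on $\RR_+^d$, and suppose that $\nu_n \{ \by : \|\bt\by\| > 1 \} \to L(\bt)$ for all $\bt \in (0,\infty)^d$, where $L$ is continuous and homogeneous on $\RR_+^d$. Then there is a unique finite measure $H$ on $S$ with $L(\bt) = \int \|\bt\by\| \diff H(\by)$, and $\nu_n \to \mu_H$.

\begin{lemma}[The triangular array]
\label{lem:array}
Under Condition~\ref{cond:index}, there are unique finite measures $H$ and $H^*$ satisfying \eqref{eq:spectral}. Moreover, there are integers $k = k_m \to \infty$ such that, with $n = km$ and as $m \to \infty$,
\[
  k \Pr( \bm{M}_m / n \in \cdot \, ) \to \mu_H, \qquad
  n \Pr( \bm{Y}_1 / n \in \cdot \, ) \to \mu_{H^*}.
\]
\end{lemma}

\begin{proof}
The margins of $\bm{Y}_t$ are standard Pareto. By the union bound, each of the two sequences in Condition~\ref{cond:index} changes by at most $\sum_j |\tau_j - \tau_j'|$ when $\bt$ is replaced by $\bt'$. Hence $\Lambda$ and $\Lambda^*$ are continuous. By monotonicity, the first limit in Condition~\ref{cond:index} also holds along real $n \to \infty$. So $\Lambda^*$ is homogeneous, and the fact above gives the claims on $H^*$.

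For fixed $k$ and $\bt$, homogeneity of $\Lambda$ gives
\[
  \lim_{m \to \infty} k \Pr( \|\bt \bm{M}_m\| > km ) = k \{ 1 - e^{-\Lambda(\bt)/k} \}.
\]
The right-hand side tends to $\Lambda(\bt)$ as $k \to \infty$. By a diagonal argument, there are integers $k_m \to \infty$ such that $k_m \Pr( \|\bt \bm{M}_m\| > k_m m ) \to \Lambda(\bt)$ for all rational $\bt$. Monotonicity in $\bt$ and continuity of $\Lambda$ extend this to all $\bt \in (0,\infty)^d$. Apply the fact above once more.
\end{proof}

\begin{lemma}[Splitting]
\label{lem:split}
Let $g \ge 0$ be continuous and homogeneous on $\RR_+^d$, and put
\[
  f(\by) = \min \Bigl\{ \sum_{s=1}^d g(\bz_s) : \bz_1, \ldots, \bz_d \in \RR_+^d, \ \zmax = \by \Bigr\}.
\]
Then $f \in \Fc$ and $f \le g$.
\end{lemma}

\begin{proof}
The minimum exists by compactness, and $f$ is nonnegative and homogeneous. The tuple $(\by, \bm{0}, \ldots, \bm{0})$ shows that $f \le g$.

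Take minimizing tuples for $\bx$ and for $\by$. Together they contain $2d$ vectors whose maximum is $\bx \vee \by$. At most $d$ of them are needed to attain this maximum. Keep these and complete the tuple with zero vectors. As $g \ge 0$, we obtain \eqref{eq:subadd}.

For continuity, let $\bz$ be minimizing for $\by$, and let $\by'$ be another point. Put $z'_{s,j} = y_j'$ if $z_{s,j} = y_j$, and $z'_{s,j} = \min(z_{s,j}, y_j')$ otherwise. The tuple $\bz'$ has maximum $\by'$, and $|z'_{s,j} - z_{s,j}| \le |y_j' - y_j|$. Hence $f(\by') \le f(\by) + d \, \omega( \max_j |y_j' - y_j| )$, where $\omega$ is the modulus of continuity of $g$ on a box $[0,b]^d$ containing $\by$ and $\by'$. Now exchange the roles of $\by$ and $\by'$.
\end{proof}

\begin{lemma}[Construction]
\label{lem:construct}
Let $Q$ and $R$ be finite measures on $\Kc_p$ and $S$, respectively, such that $(H, H^*) = (H_Q, H_Q^* + R)$ is normalized. For every sequence $\eps_n > 0$, this pair is attained by a stationary series such that $\bm{X}_1$ is max-stable with unit Fr\'echet margins and $\beta(n) \le \eps_n$ for all $n \ge p$. If $R = 0$, the series is the process \eqref{eq:MM}.
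\end{lemma}

\begin{proof}
Choose $0 < r_1 < r_2 < \cdots$, tending to infinity, with $3 R(S)/r_n \le \eps_n$. Put
\[
  J(r) = 1 + \#\{ n : r_n < r \}.
\]
This function is finite and nondecreasing, and it tends to infinity. Moreover, $J(r) > n$ if and only if $r > r_n$.

Let $N$ be as in \eqref{eq:MM}. Let $N'$ be an independent Poisson process of points $(t, r, \by)$ in $\ZZ \times (0,\infty) \times S$, whose intensity is the product of the counting measure, $J(r)^{-1} r^{-2} \diff r$ and $R$. A point $(t, r, \bz)$ of $N$ contributes the vector $r\bz_s$ at time $t + s$, for $s = 1, \ldots, p$. A point $(t, r, \by)$ of $N'$ contributes the vector $r\by$ at each of the times $t+1, \ldots, t + J(r)$. Let $\bm{X}_u$ be the componentwise supremum of all contributions at time $u$. The series is stationary.

\emph{Stationary distribution.} For given $r$, exactly $J(r)$ values of $t$ let a point of $N'$ contribute at time $1$. The formula for the void probabilities of a Poisson process gives
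\[
  -\log \Pr( \|\bt \bm{X}_1\| \le 1 )
  = \int \sum_{s=1}^p \|\bt\bz_s\| \diff Q + \int \|\bt\by\| \diff R
  = \Lambda^*(\bt).
\]
So $\bm{X}_1$ is max-stable with unit Fr\'echet margins, and $n \Pr( \|\bt\bm{X}_1\| > n ) \to \Lambda^*(\bt)$.

\emph{Block maxima.} Let $\bt \ne \bm{0}$. In the same way,
\[
  -\log \Pr \Bigl( \max_{1 \le u \le n} \|\bt\bm{X}_u\| \le n \Bigr) = a_n + b_n,
\]
where, a maximum over the empty set being zero,
\begin{align*}
  a_n &= \frac{1}{n} \int \sum_{t \in \ZZ} \, \max_{s : 1 \le t+s \le n} \|\bt\bz_s\| \diff Q(\bz), \\
  b_n &= \int_S \int_0^\infty I( r \|\bt\by\| > n ) \, \frac{n + J(r) - 1}{J(r)} \, r^{-2} \diff r \diff R(\by).
\end{align*}
In the sum over $t$, at most $n + p - 1$ terms are nonzero. Each term is at most $\|\bt\zmax\|$, and at least $n$ terms are equal to it. Therefore
\[
  \Lambda(\bt) \le a_n \le \frac{n + p - 1}{n} \, \Lambda(\bt).
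\]
In $b_n$, only values $r > n/\|\bt\|$ contribute, whence
\[
  b_n \le R(S) \, \|\bt\| \, \biggl\{ \frac{1}{n} + \frac{1}{J(n/\|\bt\|)} \biggr\} \to 0.
\]
The standardized variables $Y_{t,j} = 1/\{1 - \exp(-1/X_{t,j})\}$ lie between $X_{t,j}$ and $X_{t,j} + 1$. As $\Lambda$ and $\Lambda^*$ are continuous, both limits carry over from $\bm{X}_t$ to $\bm{Y}_t$. This proves Condition~\ref{cond:index}.

\emph{Mixing.} Let $n \ge p$. No point of $N$ contributes both at a time $u \le 0$ and at a time $u \ge n$. The expected number of points of $N'$ that do so is
\[
  R(S) \int_0^\infty \frac{\{J(r) - n\}_+}{J(r)} \, r^{-2} \diff r \le \frac{R(S)}{r_n} =: \pi_n.
\]
Delete these points. This changes the series with probability at most $\pi_n$. Afterwards, the past up to time $0$ and the future from time $n$ onwards are independent, since they depend on the restrictions of the Poisson processes to disjoint sets. In total variation, the joint law has moved by at most $\pi_n$, and the product of the two laws by at most $2\pi_n$. Hence $\beta(n) \le 3\pi_n \le \eps_n$.
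\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{(i) implies (ii).} Let $f \in \Fc$ and $K = \max_S f$. For $a > 1$, put
\[
  h(\by) = f(\by) \, I( 1 < \|\by\| \le a ).
\]
We claim that for any vectors $\by_1, \ldots, \by_m \in \RR_+^d$ with maximum $\by$,
\begin{equation}
\label{eq:pathwise}
  h(\by) \le \sum_{t=1}^m h(\by_t) + d K \, I( \|\by\| > 1 ).
\end{equation}
It suffices to consider the case $1 < \|\by\| \le a$. There is a set $T$ of at most $d$ indices with $\by = \max_{t \in T} \by_t$. By \eqref{eq:subadd}, $f(\by) \le \sum_{t \in T} f(\by_t)$. Each $\by_t$ has norm at most $a$. So $f(\by_t) = h(\by_t)$ if $\|\by_t\| > 1$, and $f(\by_t) \le K$ otherwise. This proves \eqref{eq:pathwise}.

Take $k$ and $n = km$ as in Lemma~\ref{lem:array}. Apply \eqref{eq:pathwise} to the vectors $\bm{Y}_t/n$ within each of the $k$ blocks, and add up:
\[
  \sum_{i=1}^k h( \bm{M}_{m,i}/n )
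  \le
  \sum_{t=1}^n h( \bm{Y}_t/n ) + d K \sum_{i=1}^k I( \|\bm{M}_{m,i}\| > n ).
\]
Take expectations, use stationarity, and let $m \to \infty$. The spheres $\{\|\by\| = c\}$ are null sets for $\mu_H$ and $\mu_{H^*}$. Further, $\int h \diff \mu_H = \log(a) \int f \diff H$, and likewise for $H^*$. Lemma~\ref{lem:array} therefore yields
\[
  \log(a) \int f \diff H \le \log(a) \int f \diff H^* + d K \, H(S).
\]
Divide by $\log(a)$ and let $a \to \infty$.

\emph{(ii) implies (iii).} Equip the space of pairs of finite signed measures on $S$ with the weak$^*$ topology. Consider the convex cone
\[
  \mathcal{A} = \{ (H_Q, H_Q^* + R) : \text{$Q$ and $R$ are finite measures on $\Kc_d$ and $S$} \}.
\]
This cone is closed. Indeed, along a convergent net in $\mathcal{A}$, the masses $Q(\Kc_d) = H_Q(S)$ and $R(S)$ are eventually bounded. As $\Kc_d$ and $S$ are compact, $Q$ and $R$ converge along a subnet. The maps $Q \mapsto H_Q$ and $Q \mapsto H_Q^*$ are continuous by \eqref{eq:HQ}, so the limit belongs to $\mathcal{A}$.

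Suppose that (iii) fails, that is, $(H, H^*) \notin \mathcal{A}$. By the Hahn--Banach theorem, there are continuous functions $g_0$ and $g$ on $S$ such that
\begin{equation}
\label{eq:separate}
  \int g_0 \diff H > \int g \diff H^*,
\end{equation}
whereas $\int g_0 \diff \nu \le \int g \diff \nu^*$ for all $(\nu, \nu^*) \in \mathcal{A}$. Taking $Q = 0$ and a point mass for $R$ shows that $g \ge 0$. Taking $R = 0$ and a point mass for $Q$ shows that $g_0(\zmax) \le \sum_s g(\bz_s)$ for all $\bz \in \Kc_d$. Hence the function $f \in \Fc$ of Lemma~\ref{lem:split} satisfies $g_0 \le f \le g$. By \eqref{eq:separate}, $\int f \diff H > \int f \diff H^*$, which contradicts (ii).

\emph{(iii) implies (iv).} Apply Lemma~\ref{lem:construct} with $p = d$ and $R = H^* - H_Q^*$.

Trivially, (iv) implies (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:index}]
Statements (i) and (ii) are equivalent by Theorem~\ref{thm:main}. Note that $\Lambda^* \ge 1$ on $S$, by \eqref{eq:normal}.

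Assume (ii). Take $Q$ as in Theorem~\ref{thm:main}(iii) and put $R = H^* - H_Q^*$. For $p \ge d$, let $Q_p$ be the sum of two measures on $\Kc_p$. The first is $Q$, with the tuples completed by zero vectors. The second is the image of $R/p$ under $\by \mapsto (\by, \ldots, \by)$. Then $H_{Q_p} = H + R/p$ and $H_{Q_p}^* = H^*$. So the ratio associated with $Q_p$ tends to $\theta$ uniformly on $S$ as $p \to \infty$.

For fixed $p$, approximate $Q_p$ weakly by finitely supported measures $Q'$. The two exponent functions converge pointwise and are Lipschitz with bounded constants, so they converge uniformly on bounded sets. In particular, $\kappa_j = \int y_j \diff H_{Q'}^* \to 1$. Divide the $j$th component of the process \eqref{eq:MM} for $Q'$ by $\kappa_j$. The result is a finite M4 process. By Lemma~\ref{lem:construct}, applied after rescaling the tuples and their weights, its exponent functions are those of $Q'$ evaluated at $(\tau_j/\kappa_j)_j$. This proves (iii).

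Assume (iii). The spectral measures of the approximating processes satisfy $H_n \preceq H_n^*$ and $H_n(S) \le H_n^*(S) \le d$. Along a subsequence, they converge weakly to a pair $(H, H^*)$. Both \eqref{eq:normal} and \eqref{eq:order} pass to the limit, and so do the exponent functions. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Clearly, (ii) implies (i).

\emph{(i) implies (iii).} The order holds by Theorem~\ref{thm:main}. Let $\beta(q) = 0$, so that $\bm{Y}_q, \bm{Y}_{2q}, \ldots$ are independent. The set $U = \{ \by : \min_{j \in A} y_j > 1 \}$ has null boundary for $\mu_H$ and $\mu_{H^*}$, and the two integrals in \eqref{eq:faces} are $\mu_{H^*}(U)$ and $\mu_H(U)$. With $k$ and $n$ as in Lemma~\ref{lem:array}, put $\pi = \Pr( \bm{Y}_1/n \in U )$. Then $n\pi \to \mu_{H^*}(U)$ and $m\pi \to 0$. If one observation of a block lies in $nU$, then so does the block maximum. Therefore
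\[
  k \Pr( \bm{M}_m/n \in U ) \ge k \{ 1 - (1 - \pi)^{\lfloor m/q \rfloor} \} \to \mu_{H^*}(U)/q.
\]
Hence $\mu_H(U) \ge \mu_{H^*}(U)/q$.

\emph{(iii) implies (ii).} Take $Q$ as in Theorem~\ref{thm:main}(iii) and put $R = H^* - H_Q^*$. Write $R = \sum_A R_A$, where $R_A$ is the restriction of $R$ to the vectors whose set of positive components is $A$. We absorb each nonzero $R_A$ into the clusters.

If $R_A \ne 0$, the first integral in \eqref{eq:faces} is positive, and hence so is the second. As $H = H_Q$, there is a $\delta_A > 0$ such that the set
\[
  B_A = \{ \bz \in \Kc_d : (\zmax)_j \ge \delta_A \text{ for all } j \in A \}
\]
has positive $Q$-measure. Put $c_A = R_A(S)/Q(B_A)$ and $p_A = \lceil c_A/\delta_A \rceil$. Draw $\bw_A$ from $R_A/R_A(S)$, independently of $\bz$. Append $p_A$ vectors to the tuple $\bz$, all equal to $(c_A/p_A) \bw_A$ if $\bz \in B_A$ and all equal to $\bm{0}$ otherwise. These vectors are dominated by $\zmax$, so the maximum does not change. They add the measure $Q(B_A) \, c_A \, R_A/R_A(S) = R_A$ to $H_Q^*$.

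Doing this for every $A$ with $R_A \ne 0$ gives a measure $Q'$ on $\Kc_p$, where $p = d + \sum_A p_A$, such that $H_{Q'} = H$ and $H_{Q'}^* = H^*$. Apply Lemma~\ref{lem:construct} with $R = 0$.
\end{proof}

\subsection{Proofs for Subsection~\ref{subsec:coord}}
\label{app:coord}

\begin{lemma}
\label{lem:fj}
For $f \in \Fc$, put $f_j(\by) = \min \{ f(\bx) : \bm{0} \le \bx \le \by, \ x_j = y_j \}$. Then $f_j \in \Fc_j$ and
\[
  \max_j f_j \le f \le f_1 + \cdots + f_d.
\]
\end{lemma}

\begin{proof}
The function $f_j$ is nonnegative and homogeneous, it is nonincreasing in $y_i$ for $i \ne j$, and $f_j \le f$. It is continuous by the argument of Lemma~\ref{lem:split}: if $\bx$ is minimizing for $\by$, use $x_j' = y_j'$ and $x_i' = \min(x_i, y_i')$, $i \ne j$, at the point $\by'$. Finally, the maximum of the $d$ minimizers for $f_1(\by), \ldots, f_d(\by)$ equals $\by$. So \eqref{eq:subadd} gives the upper bound.
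\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coord}]
(a) The first claim follows from Theorem~\ref{thm:main}, as $\Fc_j \subset \Fc$. If \eqref{eq:coord} holds and $f \in \Fc$, then by Lemma~\ref{lem:fj},
\[
  \int f \diff H \le \sum_j \int f_j \diff H \le \sum_j \int f_j \diff H^* \le d \int f \diff H^*.
\]
Hence $H/d \preceq H^*$, and Theorem~\ref{thm:main} applies.

(b) For $c > 0$, the function
\[
  \by \mapsto \|(\bt + c\be_j)\by\| - \|\bt\by\| = \{ (\tau_j + c) y_j - \|\bt\by\| \}_+
\]
belongs to $\Fc_j$. So \eqref{eq:coord} implies that $\Lambda^* - \Lambda$ is nondecreasing.

Conversely, let $d = 2$ and let $\Lambda^* - \Lambda$ be nondecreasing. Taking the right derivative of $s \mapsto (\Lambda^* - \Lambda)(s, 1)$ under the integral sign gives
\begin{equation}
\label{eq:deriv}
  \int y_1 I( y_2 \le s y_1 ) \diff (H^* - H) \ge 0 \qquad (s \ge 0).
\end{equation}
Letting $s \to \infty$, we also find $\int y_1 \diff (H^* - H) \ge 0$. Let $f \in \Fc_1$. Then $f(0, y_2) \le f(0,0) = 0$, and $\varphi = f(1, \cdot \,)$ is continuous, nonnegative and nonincreasing. With the finite measure $\nu = -\mathrm{d}\varphi$,
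\[
  f(\by) = \varphi(\infty) \, y_1 + \int_0^\infty y_1 I( y_2 \le s y_1 ) \diff \nu(s).
\]
By \eqref{eq:deriv} and Fubini's theorem, $\int f \diff (H^* - H) \ge 0$. The class $\Fc_2$ is treated symmetrically.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:copulas}]
If the series exists, then $\Lambda(\bt) = \ell(\theta_1 \tau_1, \ldots, \theta_d \tau_d)$ by \eqref{eq:Cinfty}, and we may take $c_j = \theta_j$. Conversely, if \eqref{eq:coord} holds for $\ell(\bm{c}\bt)$, then Proposition~\ref{prop:coord}(a) provides a series with $\Lambda(\bt) = \ell(\bm{c}\bt/d)$. Its marginal indices are $c_j/d$, and $C_\infty = C$. The bivariate statement follows from Proposition~\ref{prop:coord}(b).
\end{proof}

\subsection{Proofs for Subsection~\ref{subsec:biv}}
\label{app:biv}

\begin{proof}[Proof of Theorem~\ref{thm:biv}]
Put $D = (H - H^*)_+$ and $D^* = (H^* - H)_+$, so that $H^* - H = D^* - D$.

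\emph{Necessity.} Condition (a) follows from Proposition~\ref{prop:coord}. For (b), choose a Borel set $B \subset S$ with $D(S \setminus B) = D^*(B) = 0$. Let $f$ be the homogeneous function that equals $\tau_1 y_1 + \tau_2 y_2$ on $B$ and $\|\bt\by\|$ on $S \setminus B$.

This function satisfies \eqref{eq:subadd}. That is clear if $\bx \le \by$ or $\by \le \bx$. Otherwise, we may assume that $\bx \vee \by = (x_1, y_2)$, and then
\[
  f(\bx \vee \by) \le \tau_1 x_1 + \tau_2 y_2 \le f(\bx) + f(\by).
\]
With $Q$ as in Theorem~\ref{thm:main}(iii), it follows that
\[
  \int f \diff H = \int f(\bz_1 \vee \bz_2) \diff Q \le \int f \diff H_Q^* \le \int f \diff H^*.
\]
Hence $\int f \diff D \le \int f \diff D^*$, which is (b).

\emph{Sufficiency.} We verify \eqref{eq:order} for $f \in \Fc$. After adding $\eps \|\by\|$, with $\eps \downarrow 0$ at the end, we may assume that $f > 0$ on $S$. Let $f_1$ and $f_2$ be as in Lemma~\ref{lem:fj}. The function $f_1 - f_2$ is continuous on the arc $S$, positive at $\be_1$ and negative at $\be_2$. So there is a point $\bw \in S$ with $w_1, w_2 > 0$ and $f_1(\bw) = f_2(\bw)$. Put $\tau_j = f_j(\bw)/w_j$ and
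\[
  g(\by) = \{ f_1(\by) - \tau_1 y_1 \}_+ + \{ f_2(\by) - \tau_2 y_2 \}_+.
\]
The two summands belong to $\Fc_1$ and $\Fc_2$. By (a) and Proposition~\ref{prop:coord}(b),
\begin{equation}
\label{eq:g}
  \int g \diff (D^* - D) \ge 0.
\end{equation}

We claim that
\begin{equation}
\label{eq:sandwich}
  \|\bt\by\| \le f(\by) - g(\by) \le \tau_1 y_1 + \tau_2 y_2.
\end{equation}
The upper bound follows from $f \le f_1 + f_2$. For the lower bound, assume by symmetry that $y_2/w_2 \le y_1/w_1$. As $\tau_1 w_1 = \tau_2 w_2$, this means that $\|\bt\by\| = \tau_1 y_1$. Since $f_1$ is nonincreasing in its second argument and $f_2$ in its first,
\[
  f_1(\by) \ge f_1 \Bigl( \frac{y_1}{w_1} \bw \Bigr) = \tau_1 y_1, \qquad
  f_2(\by) \le f_2 \Bigl( \frac{y_2}{w_2} \bw \Bigr) = \tau_2 y_2.
\]
Hence $g(\by) + \|\bt\by\| = f_1(\by) \le f(\by)$, and \eqref{eq:sandwich} is proved.

Combining \eqref{eq:g}, \eqref{eq:sandwich} and (b), we obtain
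\[
  \int f \diff (H^* - H)
  \ge \int (f - g) \diff (D^* - D)
  \ge \int \|\bt\by\| \diff D^* - \int (\tau_1 y_1 + \tau_2 y_2) \diff D
  \ge 0.
\]
Thus $H \preceq H^*$, and the pair is attained by Theorem~\ref{thm:main}.
\end{proof}

\section{Proofs for Section~\ref{sec:examples}}
\label{app:examples}

\begin{proof}[Proof of Proposition~\ref{prop:gumbel}]
By Corollary~\ref{cor:copulas}, the series exists if and only if, for some $c_1, c_2 > 0$,
\[
  c_j \biggl\{ \frac{c_j \tau_j}{\ell_\gamma(\bm{c}\bt)} \biggr\}^{\gamma - 1}
  \le
  \biggl\{ \frac{\tau_j}{\ell_{\gamma^*}(\bt)} \biggr\}^{\gamma^* - 1}
  \qquad (j = 1, 2; \ \bt \in (0,\infty)^2).
\]
If $\gamma < \gamma^*$, this fails for $j = 1$ as $\tau_1 \to 0$ with $\tau_2 = 1$. If $\gamma \ge \gamma^*$, it holds with $c_1 = c_2 = 2^{1 - \gamma^*}$, because $\ell_\gamma(\bt) \ge \|\bt\|$ and $\ell_{\gamma^*}(\bt) \le 2\|\bt\|$.
\end{proof}

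\begin{proof}[Proof of Proposition~\ref{prop:unit}]
Let $D$ and $D^*$ be as in the proof of Theorem~\ref{thm:biv}. As $\theta_j = 1$, we have $\int y_j \diff D = \int y_j \diff D^*$ for $j = 1, 2$. Condition (b) of that theorem becomes $\int \min(\tau_1 y_1, \tau_2 y_2) \diff D^* \le 0$. So it holds if and only if $D^*$ is concentrated on $\{\be_1, \be_2\}$. In that case,
\[
  \Lambda^*(\bt) - \Lambda(\bt) = \int \min(\tau_1 y_1, \tau_2 y_2) \diff D,
\]
and condition (a) holds too.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:graph}]
Let $\bx_v \in \{0,1\}^E$ be the indicator vector of the edges at $v$. These vectors are nonzero and distinct, because $G$ is connected and has at least three vertices. The measure $H$ puts mass $\vartheta$ at $(1, \ldots, 1)$, and $H^*$ puts mass $1/2$ at each $\bx_v$. The pair is normalized, since every edge has two endpoints.

Suppose that the pair is attained, and let $Q$ be as in Theorem~\ref{thm:main}(iii). Its total mass is $\vartheta$. For $Q$-almost every $\bz$, we have $\zmax = (1, \ldots, 1)$, and each $\bz_s$ is of the form $\lambda \bx_v$ with $\lambda \in [0,1]$. Therefore
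\[
  W(\bz) = \{ v \in V : \bz_s = \bx_v \text{ for some } s \}
\]
contains an endpoint of every edge, and its complement is an independent set. Moreover, $Q( v \in W ) \le H_Q^*(\{\bx_v\}) \le 1/2$. Under $Q/\vartheta$, the complement thus contains each vertex with probability at least $1 - 1/(2\vartheta)$. Hence $1/\chi \ge 1 - 1/(2\vartheta)$, which is the stated inequality.

Conversely, take a random independent set that contains each vertex with probability at least $1/\chi$. For each edge, select an endpoint outside this set. At most $d$ distinct vertices are selected. List their vectors $\bx_v$, complete the tuple with zero vectors, and let $Q$ be $\vartheta$ times the law of this tuple. Then $H_Q = H$, the measure $H_Q^*$ is concentrated on the points $\bx_v$, and $H_Q^*(\{\bx_v\}) \le \vartheta (1 - 1/\chi) \le 1/2$. By Theorem~\ref{thm:main}, the pair is attained.

It is NP-hard to decide whether the fractional chromatic number of a graph is at most a given rational number \citep{LunYan94}. Adding a vertex adjacent to all others makes the graph connected and raises this number by one. Finally, for rational $q > 1$, we have $\chi \le q$ if and only if \eqref{eq:graph} is attained with $\vartheta = q/\{2(q-1)\}$.
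\end{proof}

\end{document}
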